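\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
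\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Part #1: #2.}\ }

\title{Sharp Inference with Mondrian Random Forests of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mondrian random forests are among the few tree ensembles whose confidence
intervals come with explicit error bounds, but the available bounds need a
growing number of trees and decay slowly. Let $m=n/\lambda^d$ be the effective
sample size at lifetime $\lambda$, and let the errors have $2+\delta$ moments,
$0<\delta\le2$. We prove a Berry--Esseen bound of order
$m^{-(1\wedge\delta)/2}$ for the ordinary and debiased estimators. It holds for
every number of trees, needs no smoothness, and cannot be improved. This answers
a question of Cattaneo, Klusowski and Underwood. We also remove the fifth root
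from their bound on the coverage error. With a polynomial fitted in each leaf,
the forest is minimax-optimal for $\beta$-H\"older functions at every point of
the cube, for all $\beta>0$, with any number of trees and a non-smooth covariate
density. The worst-case coverage error of its confidence interval has exact
order $m^{-\delta/2}+(1\wedge m\lambda^{-2\beta})$, which is
$n^{-\beta/(d+\beta)}$ under four moments and optimal tuning. For $\delta>1$ the
coverage bounds use either Cram\'er's condition or a large forest: we show that
ensembling removes lattice effects, so that binary responses are covered.
\end{abstract}

\tableofcontents

\section{Introduction}

A random forest \citep{breiman} predicts by averaging many randomized regression
trees. It is difficult to attach a reliable standard error to such a prediction
when the trees are grown greedily, and most distribution theory therefore
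concerns simplified procedures. Examples are honest forests \citep{wager},
non-adaptive forests of nearest neighbor type \citep{shi}, and centered forests
\citep{neumeyer}.

The Mondrian random forest \citep{lakshmi} draws its partitions from the Mondrian
process \citep{roy}, independently of the data. \citet{mourtada} proved that it
attains minimax rates for H\"older smoothness up to two, with a restriction to
the interior of the domain at the upper end of this range. \citet{oreilly}
extended these rates to oblique tessellations, and \citet{bettinger} recently
gave pointwise deviation bounds for a single tree.

The closest work to ours, and to our knowledge the strongest on inference with
Mondrian forests, is \citet{cku}, referred to below as CKU. Consider $n$
observations in dimension $d$ and $B$ trees of lifetime $\lambda$, and write
$m=n/\lambda^d$. Under $2+\delta$ moments, CKU bound the Kolmogorov distance
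between the standardized estimator and the normal law by a multiple of
\begin{equation}\label{eq:old_clt}
  m^{-(1\wedge\delta)/2}+\frac1B .
\end{equation}
They assume $B\gtrsim(\log n)^d$, $\lambda\gtrsim(\log n)^3$, and H\"older
continuity of the regression function, covariate density and conditional
variance. They expect the first term to be unimprovable and leave open whether
the second is needed. In the most favorable case of four moments and Lipschitz or
smoother functions, their confidence interval has coverage error at most a
multiple of
\begin{equation}\label{eq:old_ci}
  \frac{m}{\lambda^{2\bar\beta}}
  +\Big(\frac1m+\frac1B+\frac1{\lambda^2}+\frac{m}{\lambda^2B}\Big)^{1/5},
\end{equation}
where $\lambda^{-\bar\beta}$ is the order of the bias. No tuning and no amount of
smoothness brings \eqref{eq:old_ci} below $n^{-2/(5(d+2))}$. CKU also combine
forests with several lifetimes into a debiased estimator that is minimax-optimal
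for every smoothness $\beta$. This holds at interior points, and for $\beta>1$ it
requires a $(\beta-1)$-H\"older density and
$B\gtrsim n^{(2\beta-2)/(d+2\beta)}$ trees. They propose within-cell polynomial
smoothing as a possible remedy for design and boundary bias.

Polynomial fits have been used with other forests by \citet{friedberg} and by
\citet{zhang}. The latter obtain minimax integrated risk for all $\beta$ with
trees whose splits are balanced using the data. For classical local polynomial
regression, coverage error expansions are due to \citet{calonico}. Neither
analysis covers Mondrian cells, whose inverse volume has infinite variance.

\subsection{Contributions}

Our first result (Theorem~\ref{thm:clt}) deletes $1/B$ from \eqref{eq:old_clt},
together with the growth conditions on $B$ and $\lambda$ and all the smoothness
assumptions. It also gives lower bounds for the remaining term. The proof
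controls the largest normalized regression weight directly. It never needs the
conditional variance to converge, which fails for small forests.

Our second result (Theorem~\ref{thm:ci}) concerns the confidence interval of CKU,
unchanged. We remove the fractional power from \eqref{eq:old_ci} and replace the
Berry--Esseen term by the second-order term $m^{-\delta/2}$. Rates faster than
$m^{-1/2}$ usually call for Cram\'er's condition, which excludes discrete
responses. We prove that a large forest can take its place. The principle that
irregular weights can substitute for Cram\'er's condition appears in
\citet{hall} and \citet{klartag}. Here the weights are dependent, and the error
law may vary arbitrarily with the covariate.

Our third set of results (Theorems~\ref{thm:minimax}--\ref{thm:poly_ci}) carries
out the proposal to fit polynomials in the leaves. We obtain the minimax rate at
every point of $[0,1]^d$, a Berry--Esseen theorem for the feasible $t$-statistic,
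and matching upper and lower bounds for the coverage error. The covariate density
need only be bounded above and below.

\subsection{Organization}

Section~\ref{sec:setup} describes the data and a family of estimators containing
all those above. Section~\ref{sec:inference} gives the central limit theorem for
this family and the coverage bound for constant leaves. Section~\ref{sec:poly}
treats polynomial leaves, and Section~\ref{sec:conclusion} records what remains
open. All proofs are in Appendix~\ref{sec:proofs}.

\subsection{Notation}

For vectors, $\|\cdot\|_k$ is the $\ell^k$ norm and $\circ$ is the entrywise
product. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and
Frobenius norms. For random variables, $\|Z\|_{L^k}=(\E|Z|^k)^{1/k}$. The volume
of a set $T$ is $|T|$. A ratio with zero denominator is taken to be zero. The
standard normal distribution function and density are $\Phi$ and $\phi$. We fix
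$\alpha\in(0,1)$ and set $q=\Phi^{-1}(1-\alpha/2)$.

The positive constants $c$ and $C$, and those implied by $\lesssim$, $\asymp$ and
$O(\cdot)$, depend only on quantities declared to be fixed. In particular they
never depend on $n$, $\lambda$ or $B$, and they are uniform over the
distributions satisfying our assumptions. ``For large $m$'' means for $m$ above
such a constant. A random variable $Z$ is \emph{tempered} if
$\|Z\|_{L^k}\lesssim1$ for every fixed $k\ge1$.

\section{Setup}\label{sec:setup}

\subsection{Data generation}

\begin{definition}[H\"older class]
Fix $\beta,H>0$ and let $\underline\beta=\lceil\beta\rceil-1$. The class
$\cH^\beta$ consists of the functions on $[0,1]^d$ whose partial derivatives of
order at most $\underline\beta$ are bounded by $H$, and whose derivatives of
order $\underline\beta$ are $(\beta-\underline\beta)$-H\"older with constant $H$.
\end{definition}

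\begin{assumption}[Data generation]\label{ass:data}
Fix $d\ge1$, $\delta\in(0,2]$ and positive constants
$\underline f,\bar f,\underline\sigma,M$. The pairs $(X_i,Y_i)$, $1\le i\le n$,
are i.i.d., and $X_i$ has a density $f$ on $[0,1]^d$ with
$\underline f\le f\le\bar f$. We have $Y_i=\mu(X_i)+\ve_i$, where almost surely
\[
  \E[\ve_i\mid X_i]=0,\qquad
  \sigma^2(X_i):=\E[\ve_i^2\mid X_i]\ge\underline\sigma^2,\qquad
  \E[|\ve_i|^{2+\delta}\mid X_i]\le M .
\]
\end{assumption}

Smoothness is imposed only in the results that use it. We write
$\bX=(X_1,\dots,X_n)$ and $\sigma_i^2=\sigma^2(X_i)$.

\subsection{The Mondrian process}

The Mondrian process splits a rectangle at a rate equal to the sum of its side
lengths. It picks a side with probability proportional to its length, cuts it at
a uniform position, and continues independently in the two pieces until a given
lifetime. We need only the following fact
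\citep[Proposition~1]{mourtada}. On $[0,1]^d$ with lifetime $a\lambda$, the cell
containing $x$ is distributed as
\begin{equation}\label{eq:cell}
  T=\prod_{j=1}^dT_j,\qquad
  T_j=\Big[x_j-\frac{E_j^-}{a\lambda},\,x_j+\frac{E_j^+}{a\lambda}\Big]\cap[0,1],
\end{equation}
where the $E_j^\pm$ are independent standard exponential variables. We call such
a tree \emph{ordinary}.

At a boundary point one of the two exponentials is lost, and very thin cells
become more likely. To avoid this we also consider \emph{padded} trees. A padded
tree is grown on $[1/(4\lambda),1-1/(4\lambda)]^d$, and every cell touching a
face of this cube is then stretched to the corresponding face of $[0,1]^d$. Its
cell at $x$ is obtained from \eqref{eq:cell} by projecting $x$ onto the smaller
cube and moving each endpoint that leaves it to $0$ or $1$. Let $\lambda\ge1$ and
fix $a$. For an ordinary tree at a fixed interior point, and for a padded tree at
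any point, the sides are independent and satisfy
\begin{equation}\label{eq:sides}
  1\wedge(E_j^-+E_j^+)\ \lesssim\ \lambda|T_j|\ \lesssim\ 1+E_j^-+E_j^+ .
\end{equation}

\subsection{Mondrian random forests}

Fix an integer $J\ge0$ and distinct numbers $a_0,\dots,a_J>0$. As in CKU, let
$\omega_0,\dots,\omega_J$ solve
\begin{equation}\label{eq:omega}
  \sum_{r=0}^J\omega_r=1,\qquad
  \sum_{r=0}^J\omega_ra_r^{-2k}=0\quad(1\le k\le J).
\end{equation}
By Lagrange interpolation, $\omega_r=\prod_{r'\ne r}a_r^2/(a_r^2-a_{r'}^2)\ne0$.
For each $\ell=(b,r)$ with $1\le b\le B$ and $0\le r\le J$, draw a tree of
lifetime $a_r\lambda$, independently of the other trees and of the data. Let
$T_\ell$ be its cell at $x$, let $N_\ell$ count the $X_i$ in $T_\ell$, and set
$c_\ell=\omega_r/B$. The collection of trees is denoted by $\bT$.

Fix a degree $p\ge0$. For a rectangle $T$, let $R_T$ be the vector of product
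Legendre polynomials of total degree at most $p$, orthonormal for the uniform law
on $T$. The number $C_0=\sup_{s\in T}\|R_T(s)\|_2^2$ does not depend on $T$. Put
\[
  \Gamma_T=\sum_{i=1}^n\I\{X_i\in T\}R_T(X_i)R_T(X_i)^\T,
\]
and call $T$ \emph{regular} if $\Gamma_T\succeq I$. Let $\hat P_\ell$ be the least
squares polynomial of degree at most $p$ for the data in $T_\ell$ if $T_\ell$ is
regular, and zero otherwise. The estimator is
\begin{equation}\label{eq:estimator}
  \hat\mu(x)=\sum_\ell c_\ell\hat P_\ell(x)=\sum_{i=1}^nw_iY_i,\qquad
  w=\sum_\ell c_\ell w^\ell,\qquad
  w_i^\ell=\cK_{T_\ell}(X_i;\Gamma_{T_\ell}),
\end{equation}
where $\cK_T(s;\Gamma)=\I\{s\in T,\ \Gamma\succeq I\}R_T(x)^\T\Gamma^{-1}R_T(s)$.

When $p=0$, a cell is regular exactly when it is non-empty, and $\hat P_\ell$ is
the cell average. With ordinary trees, \eqref{eq:estimator} is then the usual
Mondrian forest if $J=0$ and the debiased forest of CKU if $J\ge1$.

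\begin{assumption}[Mondrian random forest estimator]\label{ass:forest}
We have $B\ge1$, $\lambda\ge1$ and $m:=n/\lambda^d\ge1$. Either the trees are
ordinary and $x\in(0,1)^d$ is fixed, or they are padded and $x\in[0,1]^d$ is
arbitrary.
\end{assumption}

For padded trees, all constants are thus uniform in $x$. The last assumption is
used only for coverage errors.

\begin{assumption}[Second-order accuracy]\label{ass:second}
At least one of the following holds.
\begin{enumerate}
\item[(i)] $\delta\le1$.
\item[(ii)] For a fixed $\varkappa>0$, almost surely
  $|\E[e^{\ri z\ve_i}\mid X_i]|\le1-\varkappa(1\wedge z^2)$ for all $z\in\R$.
\item[(iii)] $B\ge m^2$ and $\lambda\ge2(\log m)^2$.
\end{enumerate}
\end{assumption}

Case (i) can always be arranged by replacing $\delta$ with $1\wedge\delta$. Case
(ii) is a uniform form of Cram\'er's condition. Case (iii) places no condition on
the data.

Our lower bounds use the class $\cP$ of distributions that satisfy
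Assumptions~\ref{ass:data} and~\ref{ass:second}(ii) with $f\equiv1$,
$\underline\sigma=1$, $M=15$ and $\varkappa=1/4$.

\section{Inference with Mondrian random forests}\label{sec:inference}

The weights are determined by $(\bX,\bT)$, and
\[
  \hat\mu(x)-\mu(x)=\sum_iw_i\ve_i+\fb,\qquad
  \fb=\sum_iw_i\mu(X_i)-\mu(x),\qquad
  V=\Var[\hat\mu(x)\mid\bX,\bT]=\sum_iw_i^2\sigma_i^2 .
\]

\subsection{Weight and bias characterizations}

Normal approximation requires that no observation carries much of the variance.
Define
\[
  A_T=C_0\,\I\{\Gamma_T\succeq I\}\,\|\Gamma_T^{-1}\|,\qquad
  A_\ell=A_{T_\ell},\qquad A=\sum_\ell|c_\ell|A_\ell,
\]
so that $\|w^\ell\|_\infty\le A_\ell\le C_0$ and $\|w\|_\infty\le A$. Let
$\Xi=\sum_\ell|c_\ell|\,\I\{T_\ell\text{ is not regular}\}$ and
$\cE=\{\Xi\le1/2\}$.

\begin{lemma}[Weights]\label{lem:weights}
Under Assumptions~\ref{ass:data} and~\ref{ass:forest}, we have
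$\P(\cE^c)\lesssim m^{-7/4}$ and $w\ne0$ on $\cE$. The variable
$U=\I_\cE/(m\|w\|_2^2)$ is tempered, and
\[
  \E\Big[\I_\cE\,\frac{A^2}{\|w\|_2^2}\Big]\lesssim\frac1m .
\]
\end{lemma}

The last bound does not follow by treating the numerator and denominator
separately, because $m^2\E[A^2]$ diverges for a single tree. Instead we use that
a cell small enough to dominate $A$ also inflates $\|w\|_2$, even when the
coefficients $c_\ell$ have both signs.

Put $\fb_0=\sum_iw_i(\mu(X_i)-\mu(x))$, so that
$|\fb-\fb_0|\le|\mu(x)|\,\Xi$. The next lemma gives the bias rate of CKU
(their Lemma~4). We need it in $L^3$ and without growth conditions, so we include
a proof.

\begin{lemma}[Bias with constant leaves]\label{lem:bias}
Suppose Assumptions~\ref{ass:data} and~\ref{ass:forest} hold with ordinary trees
and $p=0$, and that $\mu\in\cH^{\beta_\mu}$ and $f\in\cH^{\beta_f}$. Set
$\beta=\beta_\mu\wedge(\beta_f+1)$ and $\bar\beta=\beta\wedge(2J+2)$. Then
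\[
  \|\fb_0\|_{L^3}\lesssim\frac1{\lambda^{\bar\beta}}
  +\frac1{\lambda^{1\wedge\beta}}\Big(\frac1{\sqrt B}+\frac1{\sqrt m}\Big).
\]
\end{lemma}

\subsection{Central limit theorem}

\begin{theorem}[Central limit theorem]\label{thm:clt}
Under Assumptions~\ref{ass:data} and~\ref{ass:forest},
\[
  \sup_{t\in\R}\bigg|\P\bigg(
  \frac{\hat\mu(x)-\E[\hat\mu(x)\mid\bX,\bT]}{\sqrt V}\le t\bigg)-\Phi(t)\bigg|
  \lesssim\Big(\frac{\lambda^d}n\Big)^{\frac{1\wedge\delta}2}.
\]
Conversely, suppose that $\delta\le1$ or that $p=J=0$. Then for large $m$ and
every $B\ge1$, the supremum of the left side over $\cP$ is
$\gtrsim(\lambda^d/n)^{(1\wedge\delta)/2}$.
\end{theorem}

With $p=0$ and ordinary trees, this is the statistic in Theorems~2 and~5 of CKU.
The term $1/B$ in \eqref{eq:old_clt} is therefore unnecessary. For the usual
Mondrian forest, one tree and arbitrarily many trees give the same worst-case
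rate.

\subsection{Confidence intervals}

Let $w^\circ=B^{-1}\sum_bw^{(b,0)}$ be the weights of the forest with $r=0$. We
use two estimators of $V$:
\[
  \hat V_\rh=\|w\|_2^2\sum_iw_i^\circ\Big(Y_i-\sum_jw_j^\circ Y_j\Big)^2,\qquad
  \hat V_\rs=\sum_i\Big(\sum_\ell c_\ell w_i^\ell
  \big(Y_i-\hat P_\ell(X_i)\big)\Big)^2 .
\]
The first is the estimator of CKU and is used only with $p=0$. It treats the
errors near $x$ as homoscedastic. The second is a sandwich estimator in the sense
of \citet{white}. The corresponding intervals are
\[
  \CI_\rh(x)=\big[\hat\mu(x)\pm q\hat V_\rh^{1/2}\big],\qquad
  \CI_\rs(x)=\big[\hat\mu(x)\pm q\hat V_\rs^{1/2}\big].
\]

\begin{theorem}[Confidence intervals]\label{thm:ci}
Suppose the conditions of Lemma~\ref{lem:bias} and Assumption~\ref{ass:second}
hold. If $\sigma^2\in\cH^{\beta_\sigma}$, then
\[
  \big|\P(\mu(x)\in\CI_\rh(x))-(1-\alpha)\big|\lesssim
  \frac1{m^{\delta/2}}+\frac m{\lambda^{2\bar\beta}}
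  +\frac m{\lambda^{2(1\wedge\beta)}B}
  +\frac1{\lambda^{2(1\wedge\beta)}}+\frac1{\lambda^{1\wedge\beta_\sigma}}.
\]
For $\CI_\rs(x)$ the same bound holds without its last term and without any
smoothness of $\sigma^2$.
\end{theorem}

This improves Theorems~3 and~6 of CKU, already in case (i) of
Assumption~\ref{ass:second}. To compare rates, take $\delta=2$. If
$\beta,\beta_\sigma\ge1$ and $\lambda=n^{1/(d+1)}$, their interval has coverage
error $O(n^{-1/(d+1)})$. If $\beta\ge2$, $\lambda=n^{1/(d+2)}$ and $B\ge m$, the
sandwich interval has coverage error $O(n^{-2/(d+2)})$. This is the fifth power
of the best rate available from \eqref{eq:old_ci}.

\section{Mondrian random forests with polynomial leaves}\label{sec:poly}

The third and fourth terms in Theorem~\ref{thm:ci} arise because a cell average
does not reproduce linear functions. A polynomial fit of degree
$p\ge\underline\beta$ removes both. No combination of lifetimes is needed, and
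the reader may take $J=0$ throughout this section.

\subsection{Minimax optimality}

\begin{theorem}[Mean squared error with polynomial leaves]\label{thm:minimax}
Suppose Assumptions~\ref{ass:data} and~\ref{ass:forest} hold, $\mu\in\cH^\beta$
and $p\ge\underline\beta$. Then
\[
  \E\big[(\hat\mu(x)-\mu(x))^2\big]\lesssim
  \frac{\lambda^d}n+\frac1{\lambda^{2\beta}}.
\]
In particular, with padded trees, $\lambda\asymp n^{1/(d+2\beta)}$ and any
$B\ge1$,
\[
  \E\int_{[0,1]^d}(\hat\mu(x)-\mu(x))^2\diff x
  \le\sup_{x\in[0,1]^d}\E\big[(\hat\mu(x)-\mu(x))^2\big]
  \lesssim n^{-\frac{2\beta}{d+2\beta}} .
\]
\end{theorem}

This is the minimax rate \citep{stone}. Compared with Theorem~4 of CKU, it needs
no smoothness of $f$, no restriction to the interior and no lower bound on $B$.

\subsection{Central limit theorem}

The next statistic is centered at $\mu(x)$ and uses an estimated variance.

\begin{theorem}[Central limit theorem for the $t$-statistic]\label{thm:poly_clt}
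Under the conditions of Theorem~\ref{thm:minimax},
\[
  \sup_{t\in\R}\bigg|\P\bigg(\frac{\hat\mu(x)-\mu(x)}{\hat V_\rs^{1/2}}\le t\bigg)
  -\Phi(t)\bigg|\lesssim
  \Big(\frac{\lambda^d}n\Big)^{\frac{1\wedge\delta}2}
  +\sqrt{\frac n{\lambda^{d+2\beta}}} .
\]
\end{theorem}

\subsection{Confidence intervals}

\begin{theorem}[Exact order of the coverage error]\label{thm:poly_ci}
Under the conditions of Theorem~\ref{thm:minimax} and
Assumption~\ref{ass:second},
\[
  \big|\P(\mu(x)\in\CI_\rs(x))-(1-\alpha)\big|\lesssim
  \Big(\frac{\lambda^d}n\Big)^{\delta/2}
  +\Big(1\wedge\frac n{\lambda^{d+2\beta}}\Big).
\]
Conversely, for large $m$ and every $B\ge1$, the supremum of the left side over
the distributions in $\cP$ with $\mu\in\cH^\beta$ is at least a constant multiple
of the right side.
\end{theorem}

As $m\to\infty$, the interval is thus uniformly valid if and only if
$n/\lambda^{d+2\beta}\to0$, whatever the number of trees. Balancing the two terms
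gives coverage error of order
\[
  n^{-\frac{2\beta\delta}{(2+\delta)d+4\beta}}\qquad\text{at}\qquad
  \lambda\asymp n^{\frac{2+\delta}{(2+\delta)d+4\beta}}.
\]
With four moments this is $n^{-\beta/(d+\beta)}$, which approaches the parametric
two-sided rate $1/n$ as $\beta$ grows. By case (iii) of
Assumption~\ref{ass:second}, a large forest achieves it for binary responses
whenever $\mu$ is bounded away from zero and one.

\section{Conclusion}\label{sec:conclusion}

The number of trees has no effect on the worst-case Berry--Esseen rate of the
Mondrian forest. With polynomial leaves it has no effect on the minimax rate
either, nor on the coverage rate under Cram\'er's condition. When that condition
fails, a large forest supplies the missing smoothing.

Some questions are not settled here. When $\delta>1$ and neither (ii) nor (iii)
of Assumption~\ref{ass:second} holds, we prove the coverage bounds only with
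$m^{-1/2}$ in place of $m^{-\delta/2}$, and we have not optimized the threshold
$B\ge m^2$. We do not claim that the terms involving $\lambda$ in
Theorem~\ref{thm:ci} are all sharp. The lower bound in Theorem~\ref{thm:poly_ci}
concerns the stated interval, not all possible intervals. Finally, our inference
is pointwise, and simultaneous confidence bands would need further work.

\appendix
\section{Proofs and technical results}\label{sec:proofs}

\subsection{Overview of proof strategies}

We condition on $(\bX,\bT)$. Lemma~\ref{lem:student} bounds the error of the
normal approximation for a studentized sum with fixed weights, in terms of the
largest normalized weight. Lemma~\ref{lem:weights} lets us average this bound
over the covariates and trees. For large forests, Lemma~\ref{lem:spread} shows
that many weights lie at every relevant scale, which makes the characteristic
function small at high frequencies. The lower bounds come mainly from errors with
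rare jumps of size $\sqrt m$.

Besides the inequalities of Bernstein and Rosenthal, we use the following
published results.
\begin{enumerate}
\item[(F1)] If $\xi_i$ are independent and centered, $\sum_i\E\xi_i^2=1$ and
  $0<\delta\le1$, then the Kolmogorov distance to $\Phi$ is
  $\lesssim\sum_i\E|\xi_i|^{2+\delta}$ both for $\sum_i\xi_i$
  \citep[Theorem~5.7]{petrov} and for
  $\sum_i\xi_i/(\sum_i\xi_i^2)^{1/2}$ \citep{bbg,shao}.
\item[(F2)] Let $W$ have characteristic function $\varphi$. Let $F$ have bounded
  variation, a bounded derivative, limits $0$ and $1$, and Fourier--Stieltjes
  transform $\hat F$. Then for $\tau_0>0$ \citep[Chapter~5]{petrov},
  \[
    \sup_y|\P(W\le y)-F(y)|\lesssim
    \int_{|\tau|\le\tau_0}\frac{|\varphi(\tau)-\hat F(\tau)|}{|\tau|}\diff\tau
    +\frac{\sup|F'|}{\tau_0}.
  \]
\item[(F3)] If $\Gamma$ is a sum of independent positive semidefinite
  $k\times k$ matrices of norm at most $C_0$ and $\E\Gamma\succeq yI$, then
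  $\P(\Gamma\not\succeq yI/2)\le ke^{-y/(8C_0)}$ \citep[Theorem~1.1]{tropp}.
\item[(F4)] If a continuous random field on $[0,1]^d$ satisfies
  $\|g(s)-g(s')\|_{L^k}\le\|s-s'\|_\infty^{3/4}$ for a fixed $k>12d$, then its
  $2/3$-H\"older seminorm has $L^k$ norm $\lesssim1$
  \citep[Theorem~I.2.1]{revuz}.
\end{enumerate}

\subsection{Preliminary lemmas}

Products of tempered variables are tempered. Since
$\sum_\ell|c_\ell|=\sum_r|\omega_r|$ is fixed, so are sums
$\sum_\ell|c_\ell|Z_\ell$ of uniformly tempered variables. Our first lemma
confines all the heavy tails to the cell volumes. Put
\[
  \theta_\ell=\frac1{\lambda^d|T_\ell|},\qquad D_\ell=\lambda\diam T_\ell,\qquad
  \Lambda_\ell=1+(N_\ell+n|T_\ell|)A_\ell,
\]
so that
\begin{equation}\label{eq:leaf}
  A_\ell\le\Lambda_\ell\theta_\ell/m,\qquad
  \|w^\ell\|_1\le N_\ell A_\ell\le\Lambda_\ell .
\end{equation}

\begin{lemma}[Moments of a single leaf]\label{lem:leaf}
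Suppose Assumptions~\ref{ass:data} and~\ref{ass:forest} hold.
\begin{enumerate}
\item[(a)] For a non-random rectangle $T\subseteq[0,1]^d$ with $\nu=n|T|$, and
  fixed $k\ge1$,
  \[
    \P(\Gamma_T\not\succeq I)\lesssim e^{-c\nu},\qquad
    \|A_T\|_{L^k}\lesssim(1+\nu)^{-1}.
  \]
  The same holds if some summands of $\Gamma_T$ are replaced by their means.
\item[(b)] The variables $D_\ell$ and $\Lambda_\ell$ are tempered. The
  $\theta_\ell$ are independent, with $\E\theta_\ell^k\lesssim1$ for fixed
  $k\in(0,2)$. Moreover $\E\Xi\lesssim m^{-7/4}$ and
  $\E A+\E\|w\|_2^2\lesssim1/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E\Gamma_T\succeq\underline f\nu I$. By (F3),
$\Gamma_T\succeq\underline f\nu I/2$ except with probability $O(e^{-c\nu})$. As
$A_T\le C_0$ always, (a) follows. The number of observations in $T$ has $L^k$
norm $\lesssim1+\nu$, so conditioning on $T_\ell$ shows that $\Lambda_\ell$ is
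tempered. The claims on $D_\ell$ and $\theta_\ell$ follow from \eqref{eq:sides},
because $E_j^-+E_j^+$ has density $ye^{-y}$. Next,
$e^{-cn|T_\ell|}\lesssim(\theta_\ell/m)^{7/4}$ gives the bound on $\E\Xi$.
Finally, \eqref{eq:leaf} shows that $\|A\|_{L^{3/2}}\lesssim1/m$ and that
$\|w\|_1$ is tempered, and $\|w\|_2^2\le A\|w\|_1$.
\end{proof}

The second lemma does not involve trees. Truncating and linearizing the square
root are standard steps for self-normalized sums \citep{bbg}. Our treatment of
the remainder is a blockwise variant of the concentration approach of
\citet{chen}. Write $\Psi(y)=\Phi(q-y)-\Phi(-q-y)$. This function is even and
strictly decreasing on $[0,\infty)$, with $\Psi(0)=1-\alpha$ and $\Psi''(0)<0$.
Hence
\begin{equation}\label{eq:Psi}
  1-\alpha-\Psi(y)\asymp1\wedge y^2 .
\end{equation}

\begin{lemma}[Studentized weighted sums]\label{lem:student}
Let $\ve_1,\dots,\ve_n$ be independent and centered, with variances
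$\sigma_i^2\ge\underline\sigma^2$ and $\E|\ve_i|^{2+\delta}\le M$, where
$0<\delta\le2$. Let $w,\tilde w,v\in\R^n$, $G\in\R^{n\times n}$ and
$\fb,\rho\in\R$ be non-random, with
\[
  \sum_iw_i^2\sigma_i^2=1,\qquad\|\tilde w\|_2\le\|w\|_2,\qquad
  \rho\ge\max\Big\{\|w\|_\infty,\|\tilde w\|_\infty,\|G\|_F,\sum_i|G_{ii}|\Big\}.
\]
Set $S=\sum_iw_i\ve_i$, $\hat V=\|\tilde w\circ\ve+v-G\ve\|_2^2$ and
$\gamma=|\sum_i\tilde w_i^2\sigma_i^2-1|$.
\begin{enumerate}
\item[(a)] If $\tilde w=w$, then
  $\sup_t|\P((S+\fb)/\hat V^{1/2}\le t)-\Phi(t)|
  \lesssim\rho^{1\wedge\delta}+|\fb|+\|v\|_2$.
\item[(b)] Suppose that (i) $\delta\le1$, or (ii)
  $|\E e^{\ri z\ve_i}|\le1-\varkappa(1\wedge z^2)$ for all $i$ and $z$, or (iii)
  \begin{equation}\label{eq:spread}
    \#\{i:u/10\le|w_i|\le u\}\ge\rho^{-1/5}
    \quad\text{for all }u\in[\rho^2,\rho^{21/20}].
  \end{equation}
  Then
  \[
    \big|\P(|S+\fb|\le q\hat V^{1/2})-\Psi(\fb)\big|
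    \lesssim\rho^\delta+\rho^{\delta/2}(1\wedge|\fb|)+\|v\|_2^2+\gamma .
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\rho$ is below a small constant, since otherwise both bounds
are trivial. Note that $\sigma_i^2\asymp1$ and $\|w\|_2\asymp1$. Put
$L=\rho^\delta$, so that $\rho^2\le L$.

\step{1}{truncation}
Let $\ve_i^*=(|w_i|\vee|\tilde w_i|)|\ve_i|$ and $\chi_i=\I\{\ve_i^*\le1\}$.
Since $\sum_i\E(\ve_i^*)^{2+\delta}\lesssim L$,
\[
  \sum_i\E\big[(1+(\ve_i^*)^2)(1-\chi_i)\big]
  +\sum_i\E\big[(\ve_i^*)^4\chi_i\big]\lesssim L .
\]
Define $\xi_i=w_i(\ve_i\chi_i-\E[\ve_i\chi_i])$,
$\zeta_i=\tilde w_i^2(\ve_i^2\chi_i-\E[\ve_i^2\chi_i])$ and $Q=\sum_i\zeta_i$.
Then $|\xi_i|\le2$, $|\zeta_i|\le1$ and
\begin{equation}\label{eq:trunc}
  \sum_i|\E\xi_i^2-w_i^2\sigma_i^2|+\sum_i\E\xi_i^4+\sum_i\E\zeta_i^2\lesssim L .
\end{equation}
Except with probability $O(L)$, every $\chi_i$ equals one, and then
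\begin{equation}\label{eq:linear}
  S=\sum_i\xi_i+O(L),\qquad\|\tilde w\circ\ve\|_2^2=1+Q+O(L+\gamma).
\end{equation}
The remaining part of $\hat V$ is
\[
  R=\hat V-\|\tilde w\circ\ve\|_2^2
  =2\sum_i\tilde w_iv_i\ve_i-2\sum_i\tilde w_iG_{ii}\ve_i^2
  -2\sum_{i\ne j}\tilde w_iG_{ij}\ve_i\ve_j+\|v-G\ve\|_2^2 .
\]
The first and third sums have $L^2$ norms $O(\rho\|v\|_2)$ and $O(\rho\|G\|_F)$.
The second has $L^1$ norm $O(\rho^2)$, and the last term has mean
$O(\|v\|_2^2+\rho^2)$. Thus
\begin{equation}\label{eq:R}
  \E|R|\lesssim\rho^2+\|v\|_2^2 .
\end{equation}

\step{2}{proof of (a)}
We may assume $\delta\le1$ and $e:=\rho+\|v\|_2\le1/4$. Here $\gamma=0$. By
\eqref{eq:trunc}--\eqref{eq:R} and Markov's inequality, we have
$\|w\circ\ve\|_2^2\ge1/2$ and $|R|\le e$ except with probability $O(L+e)$. In
that case, the event $\{S+\fb\le t\hat V^{1/2}\}$ lies between the two events
\[
  \big\{S/\|w\circ\ve\|_2\le t\pm(2e|t|+2|\fb|)\big\}.
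\]
Now apply (F1) and $\sup_t|\Phi(t\pm2e|t|)-\Phi(t)|\lesssim e$.

\step{3}{characteristic functions}
Sort the indices by increasing $|w_i|$ and deal them cyclically into three blocks
$I_1,I_2,I_3$. Each block satisfies
$\sum_{i\in I_k}w_i^2\ge\|w\|_2^2/3-\rho^2\gtrsim1$. In case (iii), each block
contains at least $\rho^{-1/5}/3-1$ members of every set in \eqref{eq:spread}.

Take $t\in\{-q,0,q\}$ and let $I$ be a block or the full index set. Put
$\eta_i=\xi_i-t\zeta_i/2$ and $W_I=\sum_{i\in I}\eta_i$, and let $\varphi$ be the
characteristic function of $W_I$. We claim that in cases (ii) and (iii), for a
small constant $c_1$,
\begin{equation}\label{eq:cf}
  |\varphi(\tau)|\lesssim\exp\big(-c(\tau^2\wedge\rho^{-1/10})\big)
  \quad\text{for }|\tau|\le\tau_0:=c_1/\rho^2 .
\end{equation}
Write $\psi_i(z)=\E e^{\ri z\ve_i}$. Then
$|\E e^{\ri\tau\eta_i}|\le|\psi_i(\tau w_i)|+2\P(\chi_i=0)+C|\tau|\tilde w_i^2$.
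Using $y\le e^{y-1}$, we get for any $I'\subseteq I$ that
\begin{equation}\label{eq:cf_subset}
  |\varphi(\tau)|\lesssim
  \exp\Big(-\sum_{i\in I'}\big\{1-|\psi_i(\tau w_i)|-C|\tau|\tilde w_i^2\big\}\Big).
\end{equation}
The moment assumptions give $c_0\in(0,1]$ such that $1-|\psi_i(z)|\ge cz^2$ for
$|z|\le c_0$. For $|\tau|\le c_0/\rho$, take $I'=I$. The exponent is at most
$-c\tau^2+C|\tau|$, which proves \eqref{eq:cf} in this range. Now let
$c_0/\rho<|\tau|\le\tau_0$.

In case (ii), $1-|\psi_i(\tau w_i)|\ge\varkappa c_0^2w_i^2/\rho^2$. With $I'=I$
the exponent is at most $-c\rho^{-2}+C\tau_0$, which suffices when $c_1$ is small.

In case (iii), set $u=(c_0/|\tau|)\wedge\rho^{21/20}$, which is at least $\rho^2$
if $c_1\le c_0$. Take $I'=\{i\in I:u/10\le|w_i|\le u\}$. For these indices,
$1-|\psi_i(\tau w_i)|\gtrsim\tau^2u^2\ge c_0^2\rho^{1/10}$. If $u=c_0/|\tau|$,
then $\tau^2u^2=c_0^2$ and $|\tau|\tilde w_i^2\le c_1$. Otherwise
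$|\tau|\tilde w_i^2\le\rho^{19/20}$. In both situations each bracket in
\eqref{eq:cf_subset} is $\gtrsim\rho^{1/10}$ when $c_1$ and $\rho$ are small. As
$\#I'\gtrsim\rho^{-1/5}$, the claim follows.

\step{4}{an Edgeworth expansion}
Let $\varsigma^2=\sum_{i\in I}\E\eta_i^2$ and $\kappa=\sum_{i\in I}\E\eta_i^3$. By
\eqref{eq:trunc} and the Cauchy--Schwarz inequality, $\varsigma\asymp1$,
$\sum_i\E\eta_i^4\lesssim L$ and $\kappa^2\lesssim L$. We show that in all three
cases
\begin{equation}\label{eq:edgeworth}
  \sup_y|\P(W_I\le y)-F(y)|\lesssim L,\qquad
  F(y)=\Phi\Big(\frac y\varsigma\Big)+\frac\kappa{6\varsigma^3}
  \Big(1-\frac{y^2}{\varsigma^2}\Big)\phi\Big(\frac y\varsigma\Big).
\end{equation}
In case (i), $\sum_i\E|\eta_i|^3\lesssim L$, so this follows from (F1). In the
other cases we apply (F2), with
$\hat F(\tau)=e^{-\varsigma^2\tau^2/2}(1+\kappa(\ri\tau)^3/6)$. For
$|\tau|\le cL^{-1/4}$ we have $\max_i\tau^2\E\eta_i^2\le1$, and expanding the
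logarithm of each factor gives
\[
  \varphi(\tau)=\exp\big(-\varsigma^2\tau^2/2+\kappa(\ri\tau)^3/6+O(L\tau^4)\big).
\]
The cubic term is imaginary and the last term is bounded. Hence
$|\varphi(\tau)-\hat F(\tau)|\lesssim L(\tau^4+\tau^6)e^{-\varsigma^2\tau^2/2}$,
and this range contributes $O(L)$. By \eqref{eq:cf}, the range
$cL^{-1/4}\le|\tau|\le\tau_0$ contributes less than any fixed power of $\rho$.
Finally $1/\tau_0\lesssim L$, which proves \eqref{eq:edgeworth}. Since $F$ is
Lipschitz, we also obtain
\begin{equation}\label{eq:conc}
  \sup_y\P(|W_I-y|\le h)\lesssim h+L\qquad(h\ge0).
\end{equation}

\step{5}{removing the remainder}
For $y\ge0$ we have $|\sqrt y-1-(y-1)/2|\le(y-1)^2\wedge|y-1|$, and for real
$y,z$ we have $(y+z)^2\wedge|y+z|\le4y^2+2|z|$. Write $W=\sum_{i=1}^n\eta_i$. When
every $\chi_i$ equals one, \eqref{eq:linear} therefore gives
\[
  \big|(S+\fb-t\hat V^{1/2})-(W+\fb-t)\big|\le C(Q^2+|R|+L+\gamma).
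\]
We bound the right side by $\Delta_1+\Delta_2+\Delta_3$, where $\Delta_k\ge0$
does not depend on the errors in block $I_k$ and
$\E\Delta_k\lesssim L+\|v\|_2^2+\gamma$. For $Q$, use
$Q^2\le3\sum_k(\sum_{i\in I_k}\zeta_i)^2$. For $R$, let $\E_k$ integrate out
block $I_k$. As $R$ is a quadratic polynomial in $\ve$, each of its monomials
misses some block, so $(1-\E_1)(1-\E_2)(1-\E_3)R=0$. Thus
\[
  R=\E_1R+\E_2(1-\E_1)R+\E_3(1-\E_2)(1-\E_1)R .
\]
The $k$th term does not depend on block $I_k$, and its $L^1$ norm is at most
$4\E|R|$, which is bounded by \eqref{eq:R}.

Conditioning on the errors outside $I_k$ and applying \eqref{eq:conc} to
$W_{I_k}$ gives $\P(|W+\fb-t|\le3\Delta_k)\lesssim\E\Delta_k+L$. Consequently
\begin{equation}\label{eq:reduced}
  \P(S+\fb\le t\hat V^{1/2})=\P(W\le t-\fb)+O(L+\|v\|_2^2+\gamma),
\end{equation}
and the same holds with strict inequality on the left.

\step{6}{cancellation}
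Let $\kappa_1=\sum_i\E\xi_i^3$ and $\kappa_2=\sum_i\E[\xi_i\zeta_i]$. Both are
$O(\sqrt L)$ and do not depend on $t$. For the full index set, \eqref{eq:trunc}
gives $\varsigma^2=1-t\kappa_2+O(L)$ and $\kappa=\kappa_1+O(L)$. So uniformly in
$y$,
\begin{equation}\label{eq:expansion}
  \P(W\le y)=\Phi(y)
  +\Big(\frac{\kappa_2ty}2+\frac{\kappa_1(1-y^2)}6\Big)\phi(y)+O(L).
\end{equation}
At $y=t-\fb$, the middle term equals
$(\kappa_2t^2/2+\kappa_1(1-t^2)/6)\phi(t)+O(\sqrt L(1\wedge|\fb|))$. Its main
part is even in $t$, so it cancels when \eqref{eq:reduced} at $t=-q$ is
subtracted from \eqref{eq:reduced} at $t=q$. This proves (b).
\end{proof}

\subsection{Proofs for Section~\ref{sec:inference}}

Assumptions~\ref{ass:data} and~\ref{ass:forest} are in force from now on. For
$t>0$, let $\cB(t)=\{s\in[0,1]^d:\lambda\|s-x\|_\infty\le t\}$, and let $N(t)$
count the $X_i$ in $\cB(t)$.

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
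The bound on $\P(\cE^c)$ follows from Lemma~\ref{lem:leaf} and Markov's
inequality. The weights of a regular leaf sum to one, so $\sum_iw_i\ge1/2$ on
$\cE$.

\step{1}{localizing the weights}
The variable $K=1+4\sum_\ell|c_\ell|\Lambda_\ell D_\ell$ is tempered. Only leaves
with $D_\ell>K$ put weight outside $\cB(K)$. The total absolute weight there is
therefore at most $\sum_\ell|c_\ell|\Lambda_\ell D_\ell/K\le1/4$, and
\begin{equation}\label{eq:local}
  \sum_{X_i\in\cB(K)}w_i\ge\frac14\quad\text{on }\cE .
\end{equation}
By the Cauchy--Schwarz inequality, $U\le16N(K)/m$. Now
$\|N(t)\|_{L^k}\lesssim mt^d$ for non-random $t\ge1$, and
$N(K)\le(2K)^{d+1}\sum_{j\ge1}2^{-j(d+1)}N(2^j)$. Hence $N(K)/m$ and $U$ are
tempered.

\step{2}{the largest weight}
Take a regular leaf $\ell$ and put $A_{-\ell}=A-|c_\ell|A_\ell$. Restrict $w$ to
the $N_\ell$ observations in $T_\ell$. Since $\|w^\ell\|_2\ge N_\ell^{-1/2}$,
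\[
  \|w\|_2\ge|c_\ell|N_\ell^{-1/2}-N_\ell^{1/2}A_{-\ell}.
\]
Multiplying by $|c_\ell|N_\ell^{1/2}A_\ell^2$ and rearranging gives
\[
  c_\ell^2A_\ell^2\le N_\ell A_\ell\cdot|c_\ell|A_\ell A_{-\ell}
  +\|w\|_2\,|c_\ell|N_\ell^{1/2}A_\ell^2 .
\]
This also holds for irregular leaves, where $A_\ell=0$. Insert it into
$A^2=\sum_\ell c_\ell^2A_\ell^2+\sum_\ell|c_\ell|A_\ell A_{-\ell}$ and use
\eqref{eq:leaf} to obtain
\[
  \I_\cE\frac{A^2}{\|w\|_2^2}\le
  \frac{2U}m\sum_{\ell\ne\ell'}|c_\ell c_{\ell'}|
  \Lambda_\ell^2\Lambda_{\ell'}\theta_\ell\theta_{\ell'}
  +\frac{\sqrt U}m\sum_\ell|c_\ell|\Lambda_\ell^2\theta_\ell^{3/2}.
\]
By Lemma~\ref{lem:leaf}, both $\theta_\ell\theta_{\ell'}$ for $\ell\ne\ell'$ and
$\theta_\ell^{3/2}$ are bounded in $L^{7/6}$. The other random factors are
tempered, so H\"older's inequality completes the proof.
\end{proof}

We record some consequences. On $\cE$ define
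\begin{equation}\label{eq:rho}
  \rho^2=C_1\Big(\frac{A^2}{\|w\|_2^2}+A+\frac1m\Big),
  \qquad\text{so that}\qquad\E[\I_\cE\rho^2]\lesssim\frac1m,
\end{equation}
where $C_1\ge1$ is a sufficiently large constant. Recall that
$V\asymp\|w\|_2^2$, and hence $\I_\cE/V\lesssim mU$. By \eqref{eq:leaf},
$N_\ell^{1/2}A_\ell\le\Lambda_\ell(\theta_\ell/m)^{1/2}$. For uniformly tempered
$Z_\ell$, the sum below thus has $L^3$ norm $O(m^{-1/2})$, and
\begin{equation}\label{eq:ell2}
  \E\bigg[\frac{\I_\cE}V\Big(\sum_\ell|c_\ell|N_\ell^{1/2}A_\ell Z_\ell\Big)^2\bigg]
  \lesssim1 .
\end{equation}
As $\Xi$ is bounded, $\|\Xi\|_{L^{7/6}}\lesssim m^{-3/2}$, which gives
$\E[\I_\cE\Xi/\sqrt V]\lesssim1/m$. Using $1\wedge y^2\le|y|$, we conclude that
whenever $|\mu(x)|\le H$,
\begin{equation}\label{eq:bias}
  \E\Big[\I_\cE\Big(1\wedge\frac{\fb^2}V\Big)\Big]
  \lesssim m\|\fb_0\|_{L^3}^2+\frac1m,\qquad
  \E\Big[\I_\cE\frac{|\fb|}{\sqrt V}\Big]
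  \lesssim\sqrt m\,\|\fb_0\|_{L^3}+\frac1m .
\end{equation}

The next lemma is used only for lower bounds.

\begin{lemma}[Typical weights]\label{lem:typical}
There is a constant $K_0\ge1$ such that, for large $m$, the following hold
together with probability at least $1/2$: the event $\cE$ occurs, $A\lesssim1/m$,
$\|w\|_2^2\asymp1/m$, and at least $cm$ indices satisfy $X_i\in\cB(K_0)$ and
$\sqrt m\,|w_i|/\|w\|_2\ge c$.
\end{lemma}

\begin{proof}
By Markov's inequality, with probability at least $1/2$ the event $\cE$ occurs
and $K$, $N(K)/m$, $mA$ and $m\|w\|_2^2$ are all at most a constant $K_0$. The
indices with $|w_i|<1/(8K_0m)$ then contribute at most $1/8$ to \eqref{eq:local}.
Each other index contributes at most $K_0/m$, so there are at least $m/(8K_0)$ of
them.
\end{proof}

We now verify \eqref{eq:spread} for large forests. The idea is that the weights
are close to the values of a H\"older function which falls from its peak to
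nearly zero, and so must pass through every level in between.

\begin{lemma}[Large forests have weights at every scale]\label{lem:spread}
Under Assumption~\ref{ass:second}(iii), with probability $1-O(1/m)$ the event
$\cE$ occurs and $w/\sqrt V$ satisfies \eqref{eq:spread}, with $\rho$ as in
\eqref{eq:rho}.
\end{lemma}

\begin{proof}
We may take $m$ large. Set $\epsilon=1/(400d)$ and $\cB=\cB(m^\epsilon)$. Call an
event \emph{likely} if it has probability $1-O(1/m)$. A tempered variable is
likely to be below any fixed positive power of $m$.

Let $n_1=\lceil nm^{-1/8}\rceil$. Let $\bar\Gamma_T$ be $\Gamma_T$ with its first
$n_1$ summands replaced by their means, and let $\mathsf Q_r$ be the law of the
cell at $x$ for lifetime $a_r\lambda$. Define
\[
  g(s)=m\sum_r\omega_r\int\cK_T(s;\bar\Gamma_T)\,\mathsf Q_r(\mathrm dT).
\]
This function is independent of $X_1,\dots,X_{n_1}$. It is continuous by
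dominated convergence, because the endpoints of $T$ have no atoms in $(0,1)$.

\step{1}{the weights are close to $g$}
Fix $T$ and put $\nu=n|T|$. Rosenthal's inequality shows that
$\|\Gamma_T-\bar\Gamma_T\|$ has $L^k$ norm $\lesssim1+(m^{-1/8}\nu)^{1/2}$. We
combine this with Lemma~\ref{lem:leaf}(a), the bound $|\cK_T|\le C_0$, and the
identity
$\Gamma^{-1}-\bar\Gamma^{-1}=\Gamma^{-1}(\bar\Gamma-\Gamma)\bar\Gamma^{-1}$. The
result is
\[
  \Big\|\sup_s|\cK_T(s;\Gamma_T)-\cK_T(s;\bar\Gamma_T)|\Big\|_{L^k}
  \lesssim\frac{1+(m^{-1/8}\nu)^{1/2}}{(1+\nu)^2}
  \lesssim\nu^{-7/4}+m^{-1/16}\nu^{-3/2}.
\]
Integrating over $T$ with Minkowski's inequality shows that
$m^{9/16}\max_i|m\E[w_i\mid\bX]-g(X_i)|$ is tempered. In the same way,
$m\E[A\mid\bX]$ and $m^{7/4}\max_\ell\E[A_\ell^2\mid\bX]$ are tempered. The last
maximum is over only $J+1$ distinct variables.

Given $\bX$, each $w_i$ is a sum of independent terms of size $O(1/B)$, and so is
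$A$. On the likely event $\max_\ell\E[A_\ell^2\mid\bX]\le m^{-8/5}$, their
conditional variances are $O(m^{-8/5}/B)$. By Bernstein's inequality, each then
deviates from its conditional mean by more than $m^{-8/5}$ with probability at
most $2\exp(-cBm^{-8/5})\le2\exp(-cm^{2/5})$. The expected number of $X_i$ in
$\cB$ is $O(m^2)$. By a union bound it is likely that
\begin{equation}\label{eq:close}
  \max_{X_i\in\cB}|mw_i-g(X_i)|\le m^{-11/20},\qquad A\le m^{-1+\epsilon}.
\end{equation}

\step{2}{regularity of $g$}
Let $t=\lambda\|s-s'\|_\infty$ and $\theta=1/(\lambda^d|T|)$. By
Lemma~\ref{lem:leaf}(a), and since $R_T$ is Lipschitz after $T$ is rescaled to
the unit cube,
\[
  \|g(s)-g(s')\|_{L^k}\lesssim\sum_r\int\theta\,
  \bigg(\big|\I\{s\in T\}-\I\{s'\in T\}\big|
  +\sum_j\Big(\frac t{\lambda|T_j|}\Big)^{3/4}\bigg)\mathsf Q_r(\mathrm dT).
\]
We check that this is $O(t^{3/4})$. For the sum over $j$, use the independence of
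the sides and $\E(\lambda|T_j|)^{-7/4}\lesssim1$. For the indicator term we may
assume $t\le1$. It vanishes unless some $E_j^\pm$ falls in a given interval of
length $O(t)$. By \eqref{eq:sides}, the conditional mean of $\theta$ given
$E_j^\pm=y$ is $O(1+y^{-1/4})$, whose integral over such an interval is
$O(t^{3/4})$.

The sides of $\cB$ are within a factor of two of each other and are at most
$2m^\epsilon/\lambda$. After rescaling, (F4) shows that it is likely that
\begin{equation}\label{eq:holder}
  |g(s)-g(s')|\le m^\epsilon(\lambda\|s-s'\|_\infty)^{2/3}
  \quad\text{for all }s,s'\in\cB .
\end{equation}
It is also likely that $\cE$ occurs with $K\le m^\epsilon$ and
$4N(K)\le m^{1+\epsilon}$. By \eqref{eq:local} and \eqref{eq:close}, it is then
likely that
\begin{equation}\label{eq:peak}
  |g(s_0)|\ge m^{-\epsilon}/2\quad\text{for some }s_0\in\cB .
\end{equation}
On the other hand, if $\lambda|s_1-x_1|=(\log m)^2$, then \eqref{eq:sides} gives
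$|g(s)|\le Cme^{-c(\log m)^2}\le1/m$. Since $\lambda\ge2(\log m)^2$, every line
through $\cB$ parallel to the first axis contains such a point of $\cB$.

\step{3}{counting observations at each level}
Condition on $X_{n_1+1},\dots,X_n$, and suppose that \eqref{eq:holder} and
\eqref{eq:peak} hold. Let $y\in[m^{-1/2-2\epsilon},m^{-2\epsilon}]$ be a power of
two. By \eqref{eq:holder}, $|g|\ge y$ at all points of $\cB$ within sup-norm
distance $m^{-4\epsilon}/\lambda$ of $s_0$. Along the line through any such point
parallel to the first axis, $|g|$ falls to $1/m<y/2$. By \eqref{eq:holder} again,
it stays in $[y/2,y]$ on a segment of length at least
$(ym^{-\epsilon}/2)^{3/2}/\lambda$. Fubini's theorem gives
\[
  \big|\{s\in\cB:y/2\le|g(s)|\le y\}\big|
  \gtrsim\lambda^{-d}m^{-3/4-(4d+1)\epsilon}.
\]
The number of $X_1,\dots,X_{n_1}$ in this set is binomial, with mean
$\gtrsim m^{1/8-(4d+1)\epsilon}\ge m^{9/80}$. There are $O(\log m)$ values of $y$,
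so it is likely that all these counts are at least $m^{1/10}$. By
\eqref{eq:close}, it is then likely that for each such $y$,
\begin{equation}\label{eq:count}
  \#\{i:y/4\le m|w_i|\le5y/4\}\ge m^{1/10}\ge\rho^{-1/5}.
\end{equation}

Finally, it is likely that $U$, $\|w\|_1$ and $mA$ are at most $m^\epsilon$. Then
$m^{-1-\epsilon}\lesssim V\lesssim m^{-1+2\epsilon}$ and
$m^{-1}\le\rho^2\lesssim m^{-1+3\epsilon}$. For $u\in[\rho^2,\rho^{21/20}]$, the
number $y^*=m\sqrt Vu$ therefore satisfies
$m^{-1/2-\epsilon/2}\lesssim y^*\lesssim m^{-1/40+3\epsilon}$. The power of two
$y\in(2y^*/5,4y^*/5]$ lies in the range treated above, and
$[y/4,5y/4]\subseteq[y^*/10,y^*]$. Thus \eqref{eq:count} gives \eqref{eq:spread}.
\end{proof}

Both variance estimators have the form $\|\tilde w\circ\ve+v-G\ve\|_2^2$, with
coefficients determined by $(\bX,\bT)$. Let $\boldsymbol\mu=(\mu(X_i))_{i\le n}$.
Let $\Pi^\ell$ be the hat matrix of the fit in leaf $\ell$, extended by zero to
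the observations outside the leaf and set to zero if the leaf is irregular. It is
an orthogonal projection of bounded rank. For $\hat V_\rs$ we have
\begin{equation}\label{eq:form_s}
  \tilde w=w,\qquad
  G=\sum_\ell c_\ell\operatorname{diag}(w^\ell)\Pi^\ell,\qquad
  v=\sum_\ell c_\ell\,w^\ell\circ(I-\Pi^\ell)\boldsymbol\mu .
\end{equation}
Here $\|G\|_F+\sum_i|G_{ii}|\lesssim A$, because $\Pi^\ell$ has a non-negative
diagonal and bounded trace and Frobenius norm. For $\hat V_\rh$ we have
\begin{equation}\label{eq:form_h}
  \tilde w_i=\|w\|_2\sqrt{w_i^\circ},\qquad G_{ij}=\tilde w_iw_j^\circ,\qquad
  v_i=\tilde w_i\Big(\mu(X_i)-\sum_jw_j^\circ\mu(X_j)\Big).
\end{equation}
Here $0\le w_i^\circ\lesssim A$ and $1-C\Xi\le\sum_iw_i^\circ\le1$. Hence
$\|\tilde w\|_2\le\|w\|_2$, and each of $\|\tilde w\|_\infty$, $\|G\|_F$ and
$\sum_i|G_{ii}|$ is $O(\|w\|_2\sqrt A)$.

In both cases, after $w,\tilde w,v,G$ and $\fb$ are divided by $\sqrt V$,
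Lemma~\ref{lem:student} applies conditionally on $(\bX,\bT)$ on the event $\cE$,
with $\rho$ as in \eqref{eq:rho} and
$\gamma=|\sum_i\tilde w_i^2\sigma_i^2/V-1|$.

\begin{lemma}[Coverage error and conditional bias]\label{lem:coverage}
Suppose Assumption~\ref{ass:second} holds, and let $\CI(x)$ be either interval.
Put
\[
  e_1=\E\big[\I_\cE(1\wedge\fb^2/V)\big],\qquad
  e_2=m^{-\delta/2}+\E\big[\I_\cE(\|v\|_2^2/V+\gamma)\big].
\]
Then $ce_1-Ce_2\le1-\alpha-\P(\mu(x)\in\CI(x))\le Ce_1+Ce_2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:student}(b) conditionally, using Lemma~\ref{lem:spread} in
case (iii). The excluded events have probability $O(1/m)$. For any $z>0$, the
cross term is at most $z(1\wedge\fb^2/V)+\rho^\delta/z$. Take $z$ to be a small
constant and use \eqref{eq:Psi}. It remains to note that
$\E[\I_\cE\rho^\delta]\lesssim m^{-\delta/2}$, by \eqref{eq:rho} and Jensen's
inequality.
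\end{proof}

For the sandwich estimator, $\gamma=0$. Suppose that on each $T_\ell$ the
function $\mu$ is uniformly within $hZ_\ell$ of a polynomial of degree at most
$p$, where $h$ is non-random and the $Z_\ell$ are uniformly tempered. Then
\eqref{eq:form_s} gives
$\|v\|_2\le h\sum_\ell|c_\ell|N_\ell^{1/2}A_\ell Z_\ell$, so by \eqref{eq:ell2},
\begin{equation}\label{eq:resid}
  \E\big[\I_\cE\|v\|_2^2/V\big]\lesssim h^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Let $g_\ell=\int_{T_\ell}(\mu-\mu(x))f\big/\int_{T_\ell}f$ and
$e_\ell=\sum_iw_i^\ell(\mu(X_i)-\mu(x))-g_\ell$, so that
$\fb_0=\sum_\ell c_\ell(g_\ell+e_\ell)$.

\step{1}{fluctuations}
On $T_\ell$ we have $|\mu-\mu(x)|\lesssim(D_\ell/\lambda)^{1\wedge\beta}$. Given
$T_\ell$ and $N_\ell\ge1$, the variable $e_\ell$ is a centered average of
$N_\ell$ independent terms. If $N_\ell=0$, then $e_\ell=-g_\ell$. By Rosenthal's
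inequality and Lemma~\ref{lem:leaf}(a),
\[
  \E[|e_\ell|^3\mid T_\ell]
  \lesssim(D_\ell/\lambda)^{3(1\wedge\beta)}(\theta_\ell/m)^{3/2}.
\]
Hence $\|e_\ell\|_{L^3}\lesssim\lambda^{-(1\wedge\beta)}m^{-1/2}$. The $g_\ell$
are independent, so Rosenthal's inequality also gives
$\|\sum_\ell c_\ell(g_\ell-\E g_\ell)\|_{L^3}
\lesssim\lambda^{-(1\wedge\beta)}B^{-1/2}$.

\step{2}{the mean}
It remains to show that $|\sum_\ell c_\ell\E g_\ell|\lesssim\lambda^{-\bar\beta}$.
This is immediate for $\beta\le1$, so let $\beta>1$. Put $h=1/(a_r\lambda)$,
$\mathcal S=\prod_j[-E_j^-,E_j^+]$ and $D=\diam\mathcal S$. Let $P_\mu$ and $P_f$
be the Taylor polynomials at zero of $\mu(x+\cdot)-\mu(x)$ and $f(x+\cdot)$, of
degrees $\underline\beta$ and $\underline\beta-1$. For a small constant $\eta>0$,
the function
\[
  z\mapsto\int_{\mathcal S}P_\mu(zu)P_f(zu)\diff u
  \bigg/\int_{\mathcal S}P_f(zu)\diff u
  =\sum_{k\ge1}\gamma_k(\mathcal S)z^k
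\]
is analytic and $O(1)$ on the complex disc $|z|\le2\eta/D$. Cauchy's estimate
gives $|\gamma_k(\mathcal S)|\lesssim(D/2\eta)^k$, and substituting $-u$ for $u$
gives $\gamma_k(-\mathcal S)=(-1)^k\gamma_k(\mathcal S)$.

If $hD\le\eta$, then $T_\ell=x+h\mathcal S$ for $\eta$ small, and the value of
this function at $z=h$ differs from $g_\ell$ by $O((hD)^\beta)$. Indeed, the
Taylor error $O((hD)^{\beta-1})$ in $f$ is multiplied by $\mu-\mu(x)=O(hD)$.
Therefore
\[
  g_\ell=\sum_{1\le k<\beta}\gamma_k(\mathcal S)h^k+O\big((hD)^\beta\big).
\]
This also holds when $hD>\eta$, since every term is then $O((hD)^\beta)$. On
taking expectations the odd terms vanish, because $\mathcal S$ and $-\mathcal S$
have the same law. On summing over $r$, the even terms of order at most $2J$
vanish by \eqref{eq:omega}.
\end{proof}

For the lower bounds we use the following distributions, all with $f\equiv1$ and
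$\mu\equiv0$. Let $Z_i$ and $Z_i'$ be independent standard normal variables,
independent of everything else. Under $P_\star$, set $\ve_i=Z_i$. Under $P_j$,
for $j\ge0$, set
\[
  \ve_i=Z_i+2^j\sqrt m\,\iota_iZ_i',\qquad
  \iota_i\mid X_i\sim\mathrm{Bernoulli}\big(\pi_j\I\{X_i\in\cB(K_0)\}\big),\qquad
  \pi_j=(4^jm)^{-1-\delta/2}.
\]
These lie in $\cP$. Indeed,
$\E[|\ve_i|^{2+\delta}\mid X_i]\le3(1+2^{1+\delta/2})\le15$, and the conditional
characteristic function is at most $e^{-z^2/2}$ in modulus.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Write $S=\sum_iw_i\ve_i/\sqrt V$, and let $d_K$ be the distance to be bounded.

\step{1}{the upper bound}
On $\cE$, (F1) bounds the conditional distance by $C\rho^{1\wedge\delta}$. Take
expectations and use \eqref{eq:rho} and $\P(\cE^c)\lesssim1/m$.

\step{2}{the lower bound for $\delta\le1$}
Work under $P_0$. Given $(\bX,\bT)$ with $w\ne0$ and the $\iota_i$, the variable
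$S$ is centered normal with variance $\Theta=\sum_iw_i^2(1+m\iota_i)/V$. We have
$\E[\Theta\mid\bX,\bT]=1$ and $V\le\|w\|_2^2(1+m^{-\delta/2})$. On the event of
Lemma~\ref{lem:typical}, and for large $m$, it follows that $\Theta\ge1+c$ as
soon as $\iota_i=1$ for one of the $cm$ indices described there. Hence
$\P(\Theta\ge1+c)\gtrsim m\pi_0=m^{-\delta/2}$.

The function $y\mapsto(1+y)^{-1/2}$ lies above its tangent at $y=1$, by at least
a positive constant when $y\ge1+c$. If $w=0$, then $S=\Theta=0$, which can only
increase the following expectation. Thus
\[
  \E e^{-S^2/2}-\E e^{-Z_1^2/2}=\E(1+\Theta)^{-1/2}-2^{-1/2}\gtrsim m^{-\delta/2}.
\]
Integration by parts shows that the left side is at most $2d_K$.

\step{3}{the lower bound for $p=J=0$ and $\delta>1$}
Let $f\equiv1$, $\mu\equiv0$ and let $\ve_i+1$ be standard exponential. This
distribution lies in $\cP$ for every $\delta\le2$. Put $\bar w=w/\|w\|_2$. Use
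\eqref{eq:reduced} and \eqref{eq:expansion} with $\delta=2$,
$\tilde w=\bar w$, and $t,\fb,v,G$ equal to zero. The fourth moment bound gives
$\kappa_1=2\sum_i\bar w_i^3+O(\rho^2)$, so on $\cE$,
\[
  \P(S\le0\mid\bX,\bT)=\frac12+\frac{\phi(0)}3\sum_i\bar w_i^3+O(\rho^2).
\]
The weights are non-negative with sum at most one, so
$\sum_i\bar w_i^3\ge\|w\|_2$ by the Cauchy--Schwarz inequality.
Lemma~\ref{lem:typical} and \eqref{eq:rho} now give $d_K\ge cm^{-1/2}-C/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
We apply Lemma~\ref{lem:coverage}. By \eqref{eq:bias} and Lemma~\ref{lem:bias},
$e_1$ is bounded by a multiple of the first four terms in the theorem. For
$\CI_\rs(x)$, the proof is completed by \eqref{eq:resid} with
$h=\lambda^{-(1\wedge\beta)}$ and $Z_\ell=CD_\ell^{1\wedge\beta}$.

For $\CI_\rh(x)$, \eqref{eq:form_h} and Jensen's inequality give, on $\cE$,
\begin{align*}
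  \frac{\|v\|_2^2}V&\lesssim\Xi^2+\sum_iw_i^\circ(\mu(X_i)-\mu(x))^2,\\
  \gamma&\lesssim\Xi+\sum_iw_i^\circ|\sigma_i^2-\sigma^2(x)|
  +\frac1V\sum_iw_i^2|\sigma_i^2-\sigma^2(x)|.
\end{align*}
The terms in $\Xi$ have mean $O(1/m)$. As the $D_\ell$ are tempered, the two sums
involving $w^\circ$ have means $O(\lambda^{-2(1\wedge\beta)})$ and
$O(\lambda^{-(1\wedge\beta_\sigma)})$. By the triangle inequality in $\ell^2$,
\[
  \sum_iw_i^2|\sigma_i^2-\sigma^2(x)|\lesssim\lambda^{-(1\wedge\beta_\sigma)}
  \Big(\sum_\ell|c_\ell|N_\ell^{1/2}A_\ell D_\ell^{(1\wedge\beta_\sigma)/2}\Big)^2,
\]
and \eqref{eq:ell2} handles this last term.
\end{proof}

\subsection{Proofs for Section~\ref{sec:poly}}

On $T_\ell$, the function $\mu$ is within $C(D_\ell/\lambda)^\beta$ of its Taylor
polynomial at $x$ of degree $\underline\beta\le p$. A regular leaf reproduces
this polynomial exactly. By \eqref{eq:leaf}, we get
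$|\fb_0|\lesssim\lambda^{-\beta}\sum_\ell|c_\ell|\Lambda_\ell D_\ell^\beta$.
Together with \eqref{eq:resid}, this gives
\begin{equation}\label{eq:poly}
  \|\fb_0\|_{L^3}\lesssim\lambda^{-\beta},\qquad
  \E\big[\I_\cE\|v\|_2^2/V\big]\lesssim\lambda^{-2\beta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The mean squared error is $\E V+\E\fb^2\lesssim\E\|w\|_2^2+\E\fb_0^2+\E\Xi$.
Apply Lemma~\ref{lem:leaf} and \eqref{eq:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly_clt}]
On $\cE$, Lemma~\ref{lem:student}(a) bounds the conditional distance by a
multiple of $\rho^{1\wedge\delta}+(|\fb|+\|v\|_2)/\sqrt V$. Take expectations,
using \eqref{eq:rho}, \eqref{eq:bias}, \eqref{eq:poly} and
$\P(\cE^c)\lesssim1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly_ci}]
The upper bound follows from Lemma~\ref{lem:coverage}, \eqref{eq:bias} and
\eqref{eq:poly}, since a coverage error is at most one. Let $e^*$ be the supremum
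in the lower bound.

\step{1}{the effect of one large error}
Fix $j\ge1$ and condition on $(\bX,\bT)$. Let $\cC_\star$ be the coverage
probability under $P_\star$. Let $\cC_i$ be the coverage probability under $P_j$
given that $\iota_i$ is the only non-zero indicator. With $N_0=N(K_0)$, the
conditional coverage under $P_j$ is
\begin{equation}\label{eq:jump}
  \cC_\star+\pi_j\sum_{X_i\in\cB(K_0)}(\cC_i-\cC_\star)+O(\pi_j^2N_0^2).
\end{equation}
On $\cE$, put $\bar w=w/\|w\|_2$, $\bar G=G/\|w\|_2$ and
$y_i=2^j\sqrt m\,\bar w_i$, and let $\bar G_i$ be the $i$th column of $\bar G$.
Note that $\fb=0$ and $v=0$. When $\iota_i$ is the only non-zero indicator,
$\hat\mu(x)/\|w\|_2=\sum_k\bar w_kZ_k+y_iZ_i'$. Further,
$\hat V_\rs^{1/2}/\|w\|_2$ differs from $(1+y_i^2Z_i'^2)^{1/2}$ by at most
\[
  \Delta_i=\Big|\sum_k\bar w_k^2Z_k^2-1\Big|+2|\bar w_iZ_i|+\|\bar GZ\|_2
  +2^j\sqrt m\,|Z_i'|\,\|\bar G_i\|_2 ,
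\]
whose conditional mean is $O(\rho+\sqrt m\|\bar G_i\|_2)$. Define
\[
  \Upsilon(y)=\P\big(|Z_1+yZ_1'|\le q(1+y^2Z_1'^2)^{1/2}\big).
\]
The sum $\sum_k\bar w_kZ_k$ is standard normal and independent of $Z_i'$. So for
any $z>0$ we have
$|\cC_i-\Upsilon(y_i)|\lesssim z+\P(\Delta_i>z\mid\bX,\bT)$. Markov's inequality
and an optimal choice of $z$ give
\[
  |\cC_i-\Upsilon(y_i)|\lesssim\rho^{1/2}+m^{1/4}\|\bar G_i\|_2^{1/2},
  \qquad\text{and likewise}\qquad
  |\cC_\star-\Upsilon(0)|\lesssim\rho^{1/2}.
\]
Since $\sum_i\|\bar G_i\|_2^2\lesssim\rho^2$, the sum of these errors over
$X_i\in\cB(K_0)$ is $O((N_0+m^{1/4}N_0^{3/4})\rho^{1/2})$. As $N_0/m$ is
tempered, its mean on $\cE$ is $O(m^{3/4})$. Also $\E[N_0\I_{\cE^c}]$ and
$\pi_j\E N_0^2$ are $o(m)$ as $m\to\infty$. By \eqref{eq:jump}, the unconditional
coverage probabilities under $P_j$ and $P_\star$ differ by
\begin{equation}\label{eq:difference}
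  \pi_j\big(\Sigma_j+o(m)\big),\qquad
  \Sigma_j=\E\Big[\I_\cE\sum_{X_i\in\cB(K_0)}
  \big(\Upsilon(2^j\sqrt m\,\bar w_i)-\Upsilon(0)\big)\Big].
\end{equation}

\step{2}{choosing the size of the error}
We have $|\Upsilon(y)-\Upsilon(0)|\lesssim|y|$. As $|y|\to\infty$, $\Upsilon(y)$
tends to $0$, $1/2$ or $1$, according as $q<1$, $q=1$ or $q>1$. In each case the
limit differs from $\Upsilon(0)=2\Phi(q)-1$. Let $\mathfrak s$ be the sign of the
difference, and consider
\[
  \sum_{j=1}^{j_0}\mathfrak s\big(\Upsilon(2^jz)-\Upsilon(0)\big).
\]
The terms with $2^j|z|$ above a large constant are each at least $c$, and the
absolute values of the others sum to $O(1)$. So this expression is at least $-C$
for all $z$, and at least $cj_0-C$ when $|z|$ exceeds the constant in
Lemma~\ref{lem:typical}. These constants do not depend on $j_0$. That lemma and
$\E N_0\lesssim m$ therefore give
$\sum_{j\le j_0}\mathfrak s\Sigma_j\ge(cj_0-C)m$. Fixing $j_0$ large, we find
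$j\le j_0$ with $|\Sigma_j|\gtrsim m$. By \eqref{eq:difference}, one of $P_j$ and
$P_\star$ has coverage error $\gtrsim m\pi_j$, and hence
\begin{equation}\label{eq:lower1}
  e^*\gtrsim m^{-\delta/2}.
\end{equation}

\step{3}{the bias term}
Take $f\equiv1$, standard normal errors, and
\[
  \mu(s)=\eta'\,(\lambda^{-\beta}\wedge m^{-1/2})\,
  \psi\big(\lambda(s-x)/\eta\big),
\]
where $\psi$ is smooth and supported in $[-1,1]^d$, with
$0\le\psi\le\psi(0)=1$. Given a constant $\eta\in(0,1]$, we have
$\mu\in\cH^\beta$ for a small enough constant $\eta'\le1$.

By Lemma~\ref{lem:typical} and Markov's inequality, with probability at least
$1/4$ the event $\cE$ occurs, $A\lesssim1/m$, $V\lesssim1/m$ and
$N(\eta)\le4(2\eta)^dm$. On this event, for $\eta$ small,
\[
  \Big|\sum_iw_i\mu(X_i)\Big|\le\mu(x)AN(\eta)\le\mu(x)/2,
\]
and so $|\fb|\ge\mu(x)/2$. Thus $e_1\gtrsim1\wedge m\lambda^{-2\beta}$ in
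Lemma~\ref{lem:coverage}. That lemma applies here with $\delta=2$, and
\eqref{eq:resid} with the zero polynomial and $h=m^{-1/2}$ gives
$e_2\lesssim1/m$. Therefore $e^*\ge c(1\wedge m\lambda^{-2\beta})-C/m$. By
\eqref{eq:lower1}, $1/m\le m^{-\delta/2}\lesssim e^*$, and the lower bound
follows.
\end{proof}

\end{document}
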